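\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\overline{\mathbb C}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\He}{{\mathbb H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\eop}{\hfill$\Box$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The rate of polynomial approximation of $|x-x_0|^\al$\\
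on an arbitrary compact subset of the real line}\\[3ex]
{\bf Abstract}
\end{center}

We show that Bernstein's limit for the best approximation of $|x-x_0|^\al$
exists at every point $x_0$ of every compact set $E\subset\R$, and we compute it.
We also determine the rate of approximation when this limit is zero. The error is
estimated from both sides, with constants depending only on $\al$, in terms of
a Markov factor of $E$ at $x_0$. The asymptotic formula with Bernstein's constant
is extended to a class of points where the Green function is not Lipschitz
continuous.

\section{Introduction and the main results}

Fix an infinite compact set $E\subset\R$, a point $x_0\in E$, and a number $\al>0$
which is not an even integer. We write $\|\cdot\|=\|\cdot\|_E$ for the uniform norm
on $E$, $\PP_n$ for the real polynomials of degree at most $n\in\N$, and
$$
\cE_n=\cE_n(|x-x_0|^\al,E):=\min_{p\in\PP_n}\big\||x-x_0|^\al-p\big\|.
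$$
Let $\cB$ be the class of entire functions of exponential type at most $1$.
Bernstein \cite{ber1,ber2} (see also \cite{lub}) proved that
\begin{equation}\label{sigma}
\sigma_\al:=\lim_{n\to\infty}n^\al\cE_n(|x|^\al,[-1,1])
=\inf_{f\in\cB}\,\sup_{x\in\R}\big||x|^\al-f(x)\big|\in(0,\infty).
\end{equation}

The known results for other sets involve the Green function $g$ of
$\CC\setminus E$ with pole at infinity (see \cite{ran}). We put $g\equiv\infty$
if $E$ is polar. The quotient $g(x_0+iy)/y$ is nonincreasing in $y>0$, so that
$$
h=h_E(x_0):=\lim_{y\to0^+}\frac{g(x_0+iy)}{y}\in(0,\infty]
$$
is always defined. By (\ref{disk}) below, $h<\infty$ exactly when $g$ is Lipschitz
continuous at $x_0$, that is, when $g(z)=O(|z-x_0|)$.

Vasiliev \cite{vas} and Totik \cite[Theorem 10.5]{tot06} showed that
$n^\al\cE_n\to\sigma_\al h^{-\al}$ if $x_0$ is an interior point of $E$. For a
general point, Andrievskii proved that $h<\infty$ implies
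$\liminf n^\al\cE_n>0$ \cite{and09}, and that $\limsup n^\al\cE_n>0$ implies
$h<\infty$ \cite[Theorem 1]{and18}. Our first theorem contains these three
results. Its proof uses none of them.

\begin{theor}\label{th1}
For every $E$ and every $x_0\in E$,
$$
\lim_{n\to\infty}n^\al\cE_n(|x-x_0|^\al,E)=\sigma_\al\,h_E(x_0)^{-\al},
$$
where $\infty^{-\al}:=0$.
\end{theor}

This leaves open how fast $\cE_n$ decreases when $h=\infty$. The Green function
alone cannot answer the question (see Example 1 in Section 6). The answer is given
by the {\it Markov factor}
$$
D_n:=\max\{|p'(x_0)|:\ p\in\PP_n,\ \|p\|\le1\}.
$$
If $\al$ is odd, then $|x-x_0|^\al$ is a polynomial on each side of $x_0$, and
one needs a quantity which takes both sides into account. Let
$$
D_n^*:=\inf_{\substack{a,b\in E\\ a<x_0<b}}\max\left\{\frac1{x_0-a},\ \frac1{b-x_0},\
\max_{\substack{p\in\PP_n\\ \|p\|\le1}}\ \max_{a\le t\le b}
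\left|\frac{p(t)-p(x_0)}{t-x_0}\right|\right\}.
$$
Here $\inf\emptyset=\infty$, and the quotient means $p'(x_0)$ for $t=x_0$.
Thus $D_n^*\ge D_n$. The next theorem is the main result of the paper.

\begin{theor}\label{th2}
Let $\Lambda_n:=D_n$ if $\al$ is not an integer, and $\Lambda_n:=D_n^*$ if $\al$ is
an odd integer. There are $k\in\N$ and $c,C>0$, depending only on $\al$, such that
for every $E$, every $x_0\in E$, and every $n\in\N$,
\begin{equation}\label{main}
\cE_{kn}\le C\Lambda_n^{-\al}\qquad\mbox{and}\qquad \cE_n\ge c\,\Lambda_{kn}^{-\al}.
\end{equation}
\end{theor}

In particular, for any $s>0$,
$$
\liminf_{n\to\infty}n^{s\al}\cE_n>0\iff\limsup_{n\to\infty}n^{-s}\Lambda_n<\infty,
$$
and the same is true with $\liminf$ and $\limsup$ interchanged. If
$\Lambda_{2n}=O(\Lambda_n)$, then $\cE_n\asymp\Lambda_n^{-\al}$, where $\asymp$
means that the ratio of the two sides stays between positive constants. In general
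one cannot take $k=1$ in (\ref{main}) (see Example 2).

Bernstein's constant persists beyond the Lipschitz case.

\begin{theor}\label{th3}
If $D_{2n}/D_n\to2$, then $D_n^\al\cE_n\to\sigma_\al$ as $n\to\infty$.
\end{theor}

Recall that $E$ is {\it uniformly perfect} if, for some $c>0$, it meets
$\{x:cr\le|x-\xi|\le r\}$ whenever $\xi\in E$ and $0<r<\operatorname{diam}E$. For
such sets Theorems \ref{th2} and \ref{th3} can be expressed through the Green
function.

\begin{theor}\label{th4}
Let $E$ be uniformly perfect, and define $\rho_n>0$ by $g(x_0+i\rho_n)=1/n$.

(i) If $\al$ is not an integer, then $\cE_n\asymp\rho_n^\al$. The same holds for
odd $\al$ if, for some $c>0$ and all small $r>0$, the set $E$ meets both
$[x_0-r,x_0-cr]$ and $[x_0+cr,x_0+r]$.

(ii) If $\dist(x,E)=o(|x-x_0|)$ as $\R\ni x\to x_0$, then
$\rho_n^{-\al}\cE_n\to\sigma_\al$.
\end{theor}

The hypotheses of (ii) are compatible with $h=\infty$ (see Example 3).

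A link between $\cE_n$ and $D_n$ was known in the Lipschitz case. Using
\cite{and18}, Totik \cite{tot22} showed that $D_n=O(n)$ if and only if $h<\infty$;
we know his paper only from the account in \cite{and18b}. Extending results of
Baran \cite{bar} and Totik \cite{tot01} on interior points, Andrievskii
\cite{and18b} proved for $h<\infty$ that $D_n\le hn$, and that $D_n/n\to h$ if $E$
is also regular. We need the last relation for all $E$ and prove it in Section 4.

Several of our tools are borrowed. Passing to entire functions by rescaling goes
back to Bernstein. The representation of extremal polynomials as $\cos\Theta$ is
surveyed in \cite{ereyud}, and composition with polynomials extremal for $[-1,1]$
is the method of \cite{tot01}. The auxiliary function in Lemma \ref{lemup} is the
one used by Bia{\l}as-Cie\.z and Pierzcha{\l}a \cite[Section 4]{biapie}.

\section{Auxiliary results}

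From now on $x_0=0$. Replacing $E$ by $E/r$, $r>0$, multiplies $D_n$ and $D_n^*$ by
$r$ and $\cE_n$ by $r^{-\al}$; we call this {\it rescaling}. The letters $c,C$
denote positive constants which may change from line to line.

Let $M(f,r):=\max_{|z|\le r}|f(z)|$. For a polynomial $p(z)=\sum p_lz^l$ put
$p^{[j]}(z):=\sum_{l\ge j}p_lz^{l-j}$. Cauchy's inequalities give
\begin{equation}\label{tail}
M(p^{[j]},r)\le(j+1)\frac{M(p,r)}{r^j},\qquad
|p^{[j]}(x)|\le\frac{|p(x)|}{|x|^j}+j\,\frac{M(p,r)}{r^j},\quad|x|\ge r.
\end{equation}

Let $\He:=\{z:\Im z>0\}$ and $\Delta(z):=(1+|z|^2)/\Im z$. Suppose that $u$ is a
positive harmonic function in $\He$, or the modulus of an analytic map of $\He$ into
an open half-plane with $0$ on its boundary. By the Schwarz--Pick lemma,
\begin{equation}\label{harnack}
u(i)/\Delta(z)\le u(z)\le\Delta(z)u(i),\quad z\in\He.
\end{equation}
If $u\ge0$ is harmonic in $\He$, its Herglotz representation shows that $u(iy)/y$ is
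nonincreasing and that, with $a(u):=\lim_{y\to\infty}u(iy)/y$,
\begin{equation}\label{herglotz}
u(z)\ge a(u)\Im z=\lim_{t\to0^+}t\,u(z/t),\quad z\in\He.
\end{equation}
If $u$ is the Green function, with pole at infinity, of the complement of a real
compact set, then $u(x+iy)$ increases with $|y|$. Hence (\ref{harnack}) yields
\begin{equation}\label{disk}
u(z)\le3u(iR),\quad|z|\le R.
\end{equation}

The Green function $G(w)=\log|w+\sqrt{w^2-1}|$ of $\CC\setminus[-1,1]$ satisfies
\begin{equation}\label{G}
|w|\le e^{G(w)}\le2|w|+1,\qquad|\Im w|\le\sinh G(w)\le|w|.
\end{equation}
Let $\cF$ be the class of nonconstant real entire functions $f$ with
$f^{-1}([-1,1])\subset\R$. By Hurwitz's theorem it contains all nonconstant locally
uniform limits of its members. For $f\in\cF$ we can write $f=\cos\Theta$ in $\He$,
with $\Theta$ analytic and $\Im\Theta=G_f:=G\circ f>0$. If $f$ is a polynomial, then
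$G_f/\deg f$ is the Green function of the complement of $f^{-1}([-1,1])$, so that
(\ref{disk}) applies to $G_f$. Since $G_f(iy)/y$ does not exceed its limit at $0$,
\begin{equation}\label{slope}
G_f(iy)\le\frac{|f'(0)|\,y}{\sqrt{1-f(0)^2}},\quad y>0,\qquad
\mbox{if }f\in\cF,\ |f(0)|<1.
\end{equation}

For every $v\in[-1,1]$ there are $\chi_l\in\PP_l$, $l\in\N$, with
\begin{equation}\label{cheb}
\|\chi_l\|_{[-1,1]}\le1,\qquad
\lim_{l\to\infty}\frac{|\chi_l'(v)|}{l}=\frac1{\sqrt{1-v^2}}\in[1,\infty].
\end{equation}
For $v=0$ take Chebyshev polynomials of odd degree. For $v\ne0$ take
$\cos(l\arccos(\la_lx))$, where $\la_l\le1$, $\la_l\to1$, are chosen so that this
polynomial vanishes at $v$ for large $l$.

Finally, fix $T_n\in\PP_n$ with $\|T_n\|=1$ and $T_n'(0)=D_n$.

\begin{lem}\label{lemalt}
If $p\in\PP_n$ and $\|p\|\le1$, then $T_n-p$ has only real zeros or vanishes
identically. In particular, $T_n\in\cF$. An interval disjoint from $E$ contains at
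most two zeros of $T_n$.
\end{lem}
\pf We claim that $T_n$ takes the values $\pm1$ alternately at $n$ points of $E$.
Otherwise $n\ge2$, and there is $q\in\PP_{n-2}$ with $qT_n>0$ on
$\{x\in E:|T_n(x)|=1\}$. We may assume that $q(0)\ne0$. For small $\eta>0$ the
polynomial
$$
\ell(x):=x^2+\eta\,(1-xq'(0)/q(0))
$$
is positive on $\R$, and $(\ell q)'(0)=0$. For small $\ve>0$ the polynomial
$T_n-\ve\ell q$ then has norm less than $1$ and derivative $D_n$ at $0$. This
contradiction proves the claim.

If $\|p\|<1$, then $T_n-p$ has a zero between any two consecutive alternation
points. This gives $n-1$ real zeros and leaves no room for a conjugate pair. The case
$\|p\|=1$ follows by Hurwitz's theorem. For $p=0$, the same count gives the last
assertion. \eop

\begin{lem}\label{lemgrowth}
There is an absolute constant $C$ such that for $p\in\PP_n$ with $\|p\|\le1$,
\begin{align}
|p(z)|&\le Ce^{CD_n|z|},&&z\in\C,\label{exp}\\
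|p(z)-p(0)|&\le CD_n|z|,&&|z|\le1/D_n,\label{lip}\\
|p(z)|&\le C\Delta(D_nz)^2|T_n(z)|,&&z\in\He.\label{dom}
\end{align}
\end{lem}
\pf The maximum of $M(p,r)$ over all such $p$ is continuous in $r$, equals $1$ at
$r=0$, and is unbounded. Rescale so that it equals $2$ at $r=1$. By Lemma
\ref{lemalt}, $f:=2T_n-p$ belongs to $\cF$; it is nonconstant since $f'(0)\ge D_n$.
Also $|f(i)|\le6$. By (\ref{disk}) and (\ref{G}),
$$
\log|f(z)|\le3G_f(iR)\le3R\log13,\qquad R:=\max\{1,|z|\}.
$$
Applying this also with $p=0$, we obtain $|p(z)|\le Ce^{C|z|}$.

Now choose $p=\sum p_lz^l$ with $\|p\|\le1$ and $M(p,1)=2$. The estimate just proved
gives $|p_l|\le C2^{-l}$. For $l\ge1$, (\ref{tail}) gives $\|p^{[l-1]}\|\le2l$, and so
$|p_l|\le2lD_n$. As $|p_0|\le1$,
$$
1\le\sum_{l\ge1}|p_l|\le\sum_{l\ge1}\min\{2lD_n,\,C2^{-l}\}.
$$
Hence $D_n\ge c$, which proves (\ref{exp}). The Schwarz lemma then gives (\ref{lip}).

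For (\ref{dom}), rescale so that $D_n=1$. We may assume that $\|p\|<1$. By Lemma
\ref{lemalt}, $1+p/T_n$ is analytic in $\He$ and omits $(-\infty,0]$ there. Applying
(\ref{harnack}) to its square root, we get
$$
|1+p(z)/T_n(z)|\le\Delta(z)^2\,|1+p(i)/T_n(i)|.
$$
Here $|p(i)|\le C$ by (\ref{exp}). Moreover, by (\ref{disk}) and (\ref{G}),
$$
1=T_n'(0)\le2\max_{|z|=1}|\Im T_n(z)|\le2\sinh(3G_{T_n}(i)),
$$
so that $|T_n(i)|\ge\sinh G_{T_n}(i)\ge c$. This proves (\ref{dom}). \eop

\begin{lem}\label{lemappr}
Let $P$ be a real polynomial of exact degree $m>\al$ with $\|P\|\le1$. Then there is
$R\in\PP_m$ such that
$$
\big||x|^\al-R(x)\big|\le\int_0^\infty\frac{y^\al\,dy}{|x-iy|\max\{1,|P(iy)|\}},
\quad x\in E.
$$
\end{lem}
\pf Choose $s\in\N$ with $2s-2<\al<2s$. Then
$$
|x|^\al=\frac2\pi\left|\sin\frac{\pi\al}2\right|
\int_0^\infty\frac{x^{2s}y^{\al-2s+1}}{x^2+y^2}\,dy,\quad x\in\R.
$$
Let $P_y:=P$ if $|P(iy)|>1$, and $P_y:=1$ otherwise. As a function of $x\in\R$,
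$$
\frac{x^{2s}y^{\al-2s+1}}{x^2+y^2}-(-1)^sy^\al\,\Im\frac{P_y(x)}{P_y(iy)(x-iy)}
$$
belongs to $\PP_m$. Both terms are integrable in $y$ for every real $x$. Hence so are
the coefficients of this polynomial, and integration in $y$ gives $R$. \eop

The next two lemmas are the basis of the lower estimate in Theorem \ref{th2}. The
first says that a polynomial which is relatively small on $E$ at all scales $r\ge1$
forces a lower bound for the Markov factor.

\begin{lem}\label{lemscales}
Let $K\in\N$, $0<\be\le1$, and $A\ge1$. Suppose that $Q\in\PP_N$, $Q\not\equiv0$, and
\begin{equation}\label{small}
|Q(x)|\le Ar^{-\be}M(Q,r)\max\{1,|x|/r\}^K,\quad x\in E,\ r\ge1.
\end{equation}
Then $D_{kN}\ge c$, where $k\in\N$ and $c>0$ depend only on $K,\be,A$.
\end{lem}
\pf The constants below depend only on $K,\be,A$. Write $Q=\sum q_lz^l$ and
$\mu(r):=\max_{0\le l\le K}|q_l|r^l$. By (\ref{tail}) and (\ref{small}),
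$\|Q^{[K]}\|\le(A+K)M(Q,r)r^{-K}$ for $r\ge1$. Since
$$
Q(z)=\sum_{l\le K}q_lz^l+z^K\big(Q^{[K]}(z)-Q^{[K]}(0)\big),
$$
inequality (\ref{lip}) gives $M(Q,r)\le(K+1)\mu(r)+CD_Nr\,M(Q,r)$ for
$1\le r\le1/D_N$. Thus there is $c_1\in(0,1)$ such that
\begin{equation}\label{maxterm}
M(Q,r)\le2(K+1)\mu(r),\quad1\le r\le r_0:=c_1/D_N.
\end{equation}
If $r_0\le1$, the lemma is proved. Let $r_0>1$, and for $r\in[1,r_0]$ let $j(r)$ be
the least $j$ with $\mu(r)=|q_j|r^j$.

Suppose that
\begin{equation}\label{ind}
1<r\le r_0,\qquad m\ge N,\qquad D_m\ge b/r
\end{equation}
with some $b\in(0,1]$. Put $j:=j(r)$, and let $r'$ be the least number in $[1,r]$
with $\mu(r')=|q_j|r'^j$. Then $\mu(t)=|q_j|t^j$ for $r'\le t\le r$, and either $r'=1$
or $j(r')<j(r)$. We shall show that
\begin{equation}\label{step}
D_{m'}\ge b'/r',\qquad m':=\lceil1/\be\rceil(K+2)m,
\end{equation}
where $b'\in(0,1]$ depends only on $b,K,\be,A$.

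Let $W:=Q^{[j]}/q_j$, so that $W(0)=1$. By (\ref{tail}) and (\ref{maxterm}),
$M(W,r')\le C$. For $x\in E$ with $|x|\ge r'$, use (\ref{small}) and (\ref{maxterm})
at the radius $t:=\min\{|x|,r\}$. This gives
\begin{align*}
|W(x)|&\le\frac{|Q(x)|}{|q_j||x|^j}+\sum_{l<j}\left(\frac{r'}{|x|}\right)^{j-l}
\le Ct^{-\be}\left(\frac{|x|}t\right)^K+K\frac{r'}{|x|}\\
&\le C\left(\frac{r'}{|x|}\right)^\be\max\{1,|x|/r\}^{K+1}.
\end{align*}
The polynomial $U:=T_m^{[1]}/D_m$ satisfies $U(0)=1$. By (\ref{lip}) and (\ref{ind}),
$$
|U(x)|\le C\min\{1,1/(D_m|x|)\}\le(C/b)\min\{1,r/|x|\},\quad x\in E.
$$
Hence $|WU^{K+1}|\le Cb^{-K-1}\min\{1,r'/|x|\}^\be$ on $E$. The polynomial
$x\,(WU^{K+1})^{\lceil1/\be\rceil}$ belongs to $\PP_{m'}$, has derivative $1$ at $0$,
and has norm at most $r'/b'$. This proves (\ref{step}).

Condition (\ref{ind}) holds for $(r,m,b)=(r_0,N,c_1)$. As long as $r'>1$, we repeat
the argument with $(r',m',b')$. The index $j$ drops each time, so that $r'=1$ after
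at most $K+1$ steps. \eop

We shall use the following count of zeros.
\begin{itemize}
\item[(Z)] If $\ga>0$ is not an integer and $P\in\PP_m$, then $P(x)-|x|^\ga$ has at
most $m+2$ zeros in $\R\setminus\{0\}$, counted with multiplicity.
\end{itemize}
This is clear for $P\equiv0$. Otherwise apply Rolle's theorem to $P(x)|x|^{-\ga}-1$
on each half-line. The derivative of this function is $(xP'-\ga P)/(x|x|^\ga)$, and
its numerator is a nonzero element of $\PP_m$.

\begin{lem}\label{lemQ}
Let $\al\notin\N$, and let $p$ be a real polynomial of exact degree $n>\al$ with
$p(0)\ne0$. Suppose that $F(x):=p(x)-|x|^\al$ changes sign at least $n+1$ times. Then
there is $Q\in\PP_{n+2}$, $Q\not\equiv0$, such that
$$
|Q(x)|\le C|F(x)|\,r^{-\al}M(Q,r)\max\{1,|x|/r\}^2,\quad x\in\R,\ r>0,
$$
where $C$ depends only on $\al$.
\end{lem}
\pf The number of sign changes of $F$ has the parity of $n$. By (Z), $F$ therefore has
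exactly $n+2$ real zeros $a_1,\dots,a_{n+2}$, and they are simple and nonzero. Let
$Q(x):=\pm\prod(x-a_j)$, with the sign for which the continuous function $S:=F/Q$ is
positive on $\R$. Note that $x^2S(x)$ has one and the same limit $s_\infty>0$ at
$\pm\infty$. Put $s(r):=\min\{S(r),S(-r)\}$. It suffices to prove that
\begin{align}
S(x)&\ge s(r)\min\{1,r^2/x^2\},&&x\in\R,\ r>0,\label{S1}\\
s(r)M(Q,r)&\ge c\,r^\al,&&r>0.\label{S2}
\end{align}

{\it Proof of (\ref{S1}).} We first show that
\begin{equation}\label{quasi}
S(x_2)\ge\min\{S(x_1),S(x_3)\},\quad x_1<x_2<x_3.
\end{equation}
If not, take $\la\ne S(0)$ strictly between the two sides. Since $S(\pm\infty)=0$, the
function $S-\la$ has at least four zeros in $\R\setminus\{0\}$. Then
$$
Q\cdot(S-\la)=(p-\la Q)-|x|^\al
$$
has at least $n+6$ zeros there, whereas (Z) allows only $n+4$. This proves
(\ref{quasi}), and with it (\ref{S1}) for $|x|\le r$.

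Suppose that (\ref{S1}) fails at a point $x_1$ with $|x_1|>r$. Take $\la\ne s_\infty$
with $x_1^2S(x_1)<\la<r^2s(r)$. The function $x^2S(x)-\la$ is negative at $0$ and $x_1$,
positive at $\pm r$, and has the same sign near $+\infty$ as near $-\infty$. It thus has
at least four zeros in $\R\setminus\{0\}$. Now
$$
Q\cdot(x^2S-\la)=(x^2p-\la Q)-|x|^{\al+2}
$$
contradicts (Z) in the same way.

{\it Proof of (\ref{S2}).} First we consider only those $r$ for which
\begin{equation}\label{doubling}
M(Q,4r)\le4^{\al+2}M(Q,r).
\end{equation}
Suppose that no constant $c=c(\al)$ works for them. Replace $p(x)$ by
$r^{-\al}p(\pm rx)$ and $Q(x)$ by $Q(\pm rx)/M(Q,r)$. We obtain a sequence of triples
$(p,Q,S)$, of varying degrees, with
$$
M(Q,1)=1,\qquad M(Q,4)\le4^{\al+2},\qquad S(1)\to0.
$$
We omit the index and pass to subsequences freely. By (\ref{quasi}), $S\le S(1)$ on
$J$, where $J$ is $[0,1]$ or $[1,2]$. Therefore $p(x)\to x^\al$ on $J$. Also
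$Q\to Q_*\not\equiv0$ locally uniformly in the disk $|z|<4$.

Let $w(z):=zp'(z)-\al p(z)$. Since $w=xF'-\al F$ on $\R\setminus\{0\}$, we have
$w(a_j)=a_jQ'(a_j)S(a_j)$. Hence
$$
H(z):=\frac{zw(z)}{Q(z)}=\sum_j\frac{a_j^2S(a_j)}{z-a_j}
$$
maps $\He$ into the lower half-plane. With $\kappa:=|H(i)|$, (\ref{harnack}) gives
\begin{equation}\label{w}
|Q(z)|/\Delta(z)\le|zw(z)|/\kappa\le\Delta(z)|Q(z)|,\quad z\in\He.
\end{equation}
On the circle $|z|=4$ we have $|z^2-16|=8|\Im z|$. By (\ref{w}), symmetry, and the
maximum principle, the polynomials $(z^2-16)w(z)/\kappa$ are uniformly bounded for
$|z|\le4$. So $w/\kappa$ converges locally uniformly in $|z|<4$. By the left inequality
in (\ref{w}), the limit is not identically zero.

The Taylor coefficients of $p$ and $w$ are related by $p_l=w_l/(l-\al)$. Thus
$p/\kappa$ also converges in $|z|<4$ to an analytic function $p_*\not\equiv0$.
Evaluating at a point of $J$ where $p_*\ne0$, we see that $\kappa$ has a finite limit
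$\kappa_*$. Then $\kappa_*p_*(x)=x^\al$ on $J$, and hence on $(0,4)$. This is
impossible, because $\al\notin\N$. So (\ref{S2}) holds under (\ref{doubling}).

By the three circles theorem, the continuous function $M(Q,4r)/M(Q,r)$ is
nondecreasing. Its limits at $0$ and $\infty$ are $1$ and $4^{n+2}$. Choose $R$ at which
it equals $4^{\al+2}$. Then (\ref{doubling}) holds for $r\le R$. For $r>R$ we have
$M(Q,r)\ge(r/(4R))^{\al+2}M(Q,R)$, while $s(r)\ge(R/r)^2s(R)$ by (\ref{S1}). Thus
(\ref{S2}) for $r$ follows from (\ref{S2}) for $R$. \eop

The constant $\sigma_\al$ enters through the following criterion.

\begin{lem}\label{lemlimit}
Suppose that $r_n\asymp1/D_n$, $r_{2n}/r_n\to1/2$, and $G_{T_n}(r_nz)\to\Im z$ for
$z\in\He$. Then $r_n^{-\al}\cE_n\to\sigma_\al$.
\end{lem}
\pf Put $E^{(n)}:=E/r_n$, $t_n(z):=T_n(r_nz)$, and
$e_n:=r_n^{-\al}\cE_n=\cE_n(|x|^\al,E^{(n)})$. By (\ref{exp}), the $t_n$ form a normal
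family. Each limit function $f$ satisfies $G_f=\Im z$ in $\He$, and so
$f(z)=\cos(z+b)$ with real $b$.

{\it Step 1: $\dist(x,E^{(n)})\to0$ for every $x\in\R$.} For fixed $l\in\N$, all limit
functions of $T_{2^ln}(r_nz)$ have the form $\cos(2^lz+b)$. A given open interval of
length $4\pi2^{-l}$ therefore contains three zeros of this polynomial for all large
$n$. By Lemma \ref{lemalt}, it meets $E^{(n)}$.

It is now enough to consider a subsequence along which $t_n\to\cos(z+b)$ and
$e_n\to e_*\in[0,\infty]$, and to show that $e_*=\sigma_\al$. We pass to further
subsequences without comment. Fix an integer $l>\al$.

{\it Step 2: if $P_n\in\PP_n$ and $\||x|^\al-P_n\|_{E^{(n)}}\le C$, then a subsequence
of $P_n$ converges locally uniformly to a function in $\cB$.} Let $L_n:=1+M(P_n,1)$. By
(\ref{tail}), $\|P_n^{[l]}\|_{E^{(n)}}\le CL_n$. By Lemma \ref{lemgrowth},
\begin{equation}\label{two}
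\begin{aligned}
|P_n^{[l]}(z)|&\le CL_ne^{C|z|},&&z\in\C,\\
|P_n^{[l]}(z)|&\le CL_n\Delta(z)^2|t_n(z)|,&&z\in\He.
\end{aligned}
\end{equation}
So the $P_n/L_n$ are locally uniformly bounded. If $L_n\to\infty$, a limit function $f$
of $P_n/L_n$ would vanish on $\R$ by Step 1, although $M(f,1)=1$. Hence the $L_n$ are
bounded, and $P_n$ tends to a real entire function $P$ of exponential type. By
(\ref{two}), $|P(z)|\le C(1+|z|)^{l+4}e^{|\Im z|}$ for $|\Im z|\ge1$. The
Phragm\'en--Lindel\"of principle gives a bound of the same form in the strip
$|\Im z|\le1$. Thus $P\in\cB$.

{\it Step 3: $e_*\le\sigma_\al$.} All zeros of $t_n$ are real, and for large $n$ at least
$l$ of them lie in a fixed interval. Also $|t_n(i)|\ge c$. Hence $|t_n(iy)|\ge cy^l$ for
$y\ge1$. Lemma \ref{lemappr} gives $R_n\in\PP_n$ with
$$
\big||x|^\al-R_n(x)\big|\le C\int_0^\infty\frac{y^\al\,dy}{|x-iy|(1+y)^l},
\quad x\in E^{(n)}.
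$$
The right-hand side belongs to $C_0(\R)$, the space of continuous functions vanishing at
infinity. By Step 2, $R_n\to R\in\cB$.

By duality, there are real measures $\nu_n$ on $E^{(n)}$, of total variation at most
$1$, which annihilate $\PP_n$ and satisfy $\int|x|^\al d\nu_n=e_n$. Let $\nu$ be their
weak-star limit in $C_0(\R)^*$. Suppose that continuous functions $\phi_n$ converge to
$\phi$ locally uniformly on $\R$, and that $|\phi_n|$ is bounded on $E^{(n)}$ by a fixed
function in $C_0(\R)$. Then $\phi\in C_0(\R)$ by Step 1, and
$\int\phi_nd\nu_n\to\int\phi\,d\nu$. Taking $\phi_n=|x|^\al-R_n$, we get
$$
e_*=\int(|x|^\al-R)\,d\nu.
$$
Next let $\xi$ be a zero of $\cos(x+b)$, and let $\xi_n\to\xi$ be zeros of $t_n$. Taking
$\phi_n=t_n(x)/(x-\xi_n)$, we see that $\nu$ annihilates $\cos(x+b)/(x-\xi)$. By the
sampling theorem, every function in $\cB\cap L^2(\R)$ is a uniform limit on $\R$ of
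linear combinations of these functions. So $\nu$ annihilates $\cB\cap L^2(\R)$. If
$\psi\in\cB$ is only bounded on $\R$, we apply this to
$\psi((1-\ve)x)\sin(\ve x)/(\ve x)$ and let $\ve\to0$. It follows that
$\int\psi\,d\nu=0$.

Let $f\in\cB$ be such that $|x|^\al-f$ is bounded on $\R$. Then $f-R$ is bounded on
$\R$, and therefore
$$
e_*=\int(|x|^\al-f)\,d\nu\le\sup_{x\in\R}\big||x|^\al-f(x)\big|.
$$
By (\ref{sigma}), $e_*\le\sigma_\al$.

{\it Step 4: $e_*\ge\sigma_\al$.} Since $e_*<\infty$, Step 2 applies to the polynomials
of best approximation on $E^{(n)}$. By Step 1, their limit $P\in\cB$ satisfies
$||x|^\al-P(x)|\le e_*$ on $\R$. It remains to use (\ref{sigma}). \eop

Now let $E$ be uniformly perfect. By \cite{pom}, the capacity of $E\cap[\xi-r,\xi+r]$ is
at least $cr$ for $\xi\in E$ and $r<\operatorname{diam}E$. We use a standard consequence
of this (see \cite{anc}). The function $g$, extended by zero to $E$, is continuous, and
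for every $R_0$ there are $C,\ga>0$ such that
\begin{equation}\label{holder}
\max_{|z-\xi|\le r}g(z)\le C\left(\frac rR\right)^\ga\max_{|z-\xi|\le R}g(z),
\quad\xi\in E,\ 0<r\le R\le R_0.
\end{equation}

\begin{lem}\label{lemup}
Let $E$ be uniformly perfect and $0<\la<1$. There is $c=c(E,\la)>0$ such that for
$n\in\N$ and $0<y\le1$,
$$
\max\{|p(iy)|:\ p\in\PP_n,\ \|p\|\le1\}\ge c\,e^{(1-\la)ng(iy)}.
$$
\end{lem}
\pf Let $L\ge1$ be the same maximum over polynomials with complex coefficients. It is at
most twice the left-hand side. By the Hahn--Banach theorem, there is a complex measure
$\nu$ on $E$ of total variation $L$ with $\int p\,d\nu=p(iy)$ for $p\in\PP_n$. The
function
$$
\Phi(z):=1-(z-iy)\int\frac{d\nu(x)}{z-x}
$$
is analytic off $E$, equals $1$ at $iy$, and is $O(z^{-n-1})$ at infinity.

Let $\Omega:=\{z\in\C:g(z)>\la g(iy)\}$. Its closure is disjoint from $E$, and its
boundary lies in the bounded set $\{g\le g(i)\}$. For $z\in\partial\Omega$ put
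$d:=\dist(z,E)\le|z|$ and $R:=\max\{|z|,y\}$. Apply (\ref{holder}) at a point $\xi\in E$
nearest to $z$, and then (\ref{disk}). We obtain
$$
\la g(iy)=g(z)\le C(d/R)^\ga g(3iR)\le C(d/R)^\ga(R/y)\,g(iy).
$$
Thus $R/d\le C(R/y)^K$ with $K:=\lceil1/\ga\rceil$ and $C=C(E,\la)$. If $|z|\le y$, this
gives $y\le Cd\le C|z|$. So $R\le C|z|$ in all cases, and
$$
|\Phi(z)|\le1+2LR/d\le CL(|z|/y)^K,\quad z\in\partial\Omega.
$$
The function $\log|\Phi(z)(y/z)^K|+ng(z)$ is subharmonic in $\Omega$ and tends to
$-\infty$ at infinity. The maximum principle, used at the point $iy$, gives
$ng(iy)\le\log(CL)+\la ng(iy)$. \eop

\section{Proof of Theorem \ref{th2}}

In this section the constants depend only on $\al$. Since $\cE_n$ is nonincreasing and
$\Lambda_n$ is nondecreasing, we may prove the two inequalities with different values of
$k$, and in the second one we may assume that $n>\al$.

Let $k:=\lfloor\al\rfloor+1$ and $P:=((T_n-T_n(0))/2)^k$. By Lemma \ref{lemalt}, all
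zeros of $P$ are real, so that $|P(iy)|\ge(D_ny/2)^k$ for $y>0$. Whether or not $\al$ is
odd, Lemma \ref{lemappr} gives
\begin{equation}\label{upper}
\cE_{kn}\le\left(\frac1\al+\frac1{k-\al}\right)\left(\frac2{D_n}\right)^\al.
\end{equation}

{\it Nonintegral $\al$.} Only the lower estimate remains. By (Z), $\cE_n>0$, and we
rescale so that $\cE_n=1$. The error of best approximation has $n+2$ alternation points
on $E$. A small perturbation of the best approximating polynomial therefore satisfies
the hypotheses of Lemma \ref{lemQ}, with $\|F\|\le2$. The polynomial $Q$ of that lemma
satisfies (\ref{small}) with $N=n+2$, $K=2$, and $\be=\min\{\al,1\}$. By Lemma
\ref{lemscales}, $D_{k'n}\ge c$ for some $k'=k'(\al)$, as required.

{\it Odd $\al$: the upper estimate.} Here $k=\al+1$. It suffices to show that
$\cE_{kn}\le C\de^\al$ for every $\de>1/D_n^*$. If $E$ misses $(-\infty,-\de]$ or
$[\de,\infty)$, then one of the polynomials $\pm x^\al$ approximates $|x|^\al$ on $E$
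within $2\de^\al$. Otherwise let
$$
a:=\max(E\cap(-\infty,-\de]),\qquad b:=\min(E\cap[\de,\infty)).
$$
By the definition of $D_n^*$, there are $p\in\PP_n$ and $t\in[a,b]$ with $\|p\|\le1$ and
$|p^{[1]}(t)|>1/\de$.

Suppose that $|t|\le4\de$. Then $D_n\ge c/\de$: this is obvious if $|t|>1/D_n$, and it
follows from (\ref{lip}) otherwise. So (\ref{upper}) gives the assertion.

Suppose that $|t|>4\de$. Then $|p(t)|>3$, so that $t\notin E$ and $a<t<b$. Let $\xi$ be a
point of $E$ nearest to $t$, and write
$$
\frac{p(x)-p(\xi)}2=A\prod_j(1-\tau_j(x-t)),\qquad
|A|\ge\frac12\left(\frac{|t|}\de-2\right)\ge\frac{|t|}{4\de}.
$$
Let $P$ be obtained by replacing each $\tau_j$ by its real part. This does not increase
the modulus on $\R$, so that $\|P\|\le1$. For $z=t+iy$ put $v:=|z-\xi|/|t-\xi|$. One of
the $\tau_j$ equals $1/(\xi-t)$, and $|t-\xi|\le|t|$. Hence
$$
|P(z)|\ge\frac{|t|v}{4\de},\qquad|z|\le|t|v,\qquad\dist(z,E)=|t-\xi|v.
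$$
For real $x\ne t$ we have
$$
x^\al\sgn(x-t)=\frac1\pi\int_{-\infty}^\infty\Re\frac{x^\al}{x-z}\,dy.
$$
The integrand differs from the real part of $z^\al P(x)^k/((x-z)P(z)^k)$ by an element
of $\PP_{kn}$. Integrating as in Lemma \ref{lemappr}, we find $R\in\PP_{kn}$ with
$$
\|x^\al\sgn(x-t)-R\|\le\frac1\pi\int_{-\infty}^\infty
\frac{|z|^\al\,dy}{\dist(z,E)|P(z)|^k}
\le\frac{(4\de)^\al}\pi\int_{-\infty}^\infty\frac{dy}{|t-\xi|v^2}=(4\de)^\al.
$$
Finally, $x^\al\sgn(x-t)=|x|^\al$ for $x\in E$ with $|x|\ge\de$. Thus
$\cE_{kn}\le(4^\al+2)\de^\al$.

{\it Odd $\al$: the lower estimate.} After rescaling, it suffices to show the following.
If $p=\sum p_lx^l\in\PP_n$ and $\|p-|x|^\al\|\le1$, then $D^*_{k'n}\ge c$ for some
$k'=k'(\al)$. This also covers the case $\cE_n=0$. Note that $|p_0|\le1$.

Suppose first that $|p_j|>1$ for some $j$ with $1\le j<\al$. Let
$Q:=(p-z^\al)(p+z^\al)\in\PP_{2n}$. At each point of a circle $|z|=r\ge1$, one of the two
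factors has modulus at least $r^\al\ge r$. The two open subsets of this circle on which
$|p\pm z^\al|<r$ are therefore disjoint. By Cauchy's inequality for $p_j$, neither is the
whole circle. Since the circle is connected, some point lies in neither set, and so
$M(Q,r)\ge r^{\al+1}$. Consequently, for $x\in E$,
$$
|Q(x)|\le1+2|x|^\al\le3r^{-1}M(Q,r)\max\{1,|x|/r\}^\al.
$$
Lemma \ref{lemscales} gives $D^*_{k'n}\ge D_{k'n}\ge c$.

Suppose now that $|p_j|\le1$ for all $j<\al$. Then $q:=p^{[\al]}$ satisfies
$$
|q(x)-\sgn x|\le(\al+1)/|x|,\quad x\in E,\ |x|\ge1.
$$
Let $a<0<b$ be points of $E$. If $\min\{|a|,b\}\le\al+1$, the maximum in the definition
of $D_{2n}^*$ is at least $1/(\al+1)$. Otherwise $q(a)<0<q(b)$, so that
$L:=\max_{[a,b]}|1-q^2|\ge1$. The polynomial $P:=x(1-q^2)\in\PP_{2n}$ satisfies
$$
\|P\|\le\max\{L,(\al+1)(\al+3)\},\qquad\max_{[a,b]}|P^{[1]}|=L.
$$
It follows that $D^*_{2n}\ge1/((\al+1)(\al+3))$. Theorem \ref{th2} is proved. \eop

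\section{Proofs of Theorems \ref{th3} and \ref{th1}}

{\bf Proof of Theorem \ref{th3}}. By Lemma \ref{lemlimit} with $r_n=1/D_n$, it suffices
to show that $T_n(z/D_n)\to\sin z$. Below, $s$ and $t$ run over the integer powers of
$2$, and $s\ge1$. By (\ref{exp}), every sequence of indices has a subsequence along
which, for all $t$,
$$
T_{\lceil tn\rceil}(z/D_n)\to f_t(z)
$$
locally uniformly in $\C$. We must show that $f_1(z)=\sin z$.

The hypothesis gives $f_s'(0)=s$. For $t<1$ it gives $f_t'(0)\ge t$, because
$$
D_n\le D_{\lceil tn\rceil/t}=(1/t+o(1))D_{\lceil tn\rceil}.
$$
In particular, all $f_t$ belong to $\cF$.

Take $\chi_l$ from (\ref{cheb}) with $v=f_s(0)$, and let $l$ be a power of $2$. The
inequality $|(\chi_l\circ T_{sn})'(0)|\le D_{lsn}$ gives in the limit
$|\chi_l'(v)|\le l$. Hence $v=0$, and $G_{f_s}(iy)\le sy$ by (\ref{slope}). By Harnack's
theorem, $G_{f_s}/s$ converges in $\He$, along a sequence $s\to\infty$, to a harmonic
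function $V\ge0$. Using also (\ref{disk}), we have
\begin{equation}\label{V}
V(iy)\le y,\qquad V(z)\le3|z|.
\end{equation}

For $s>t$ and large $n$, the polynomial $T_{\lceil tn\rceil}^{\,s/t-1}$ belongs to
$\PP_{sn}$. Applying (\ref{dom}) to it and passing to the limit, we get
$$
|f_t(z)|^{s/t-1}\le Cs^2\Delta(z)^2\exp G_{f_s}(z),\quad z\in\He.
$$
Take logarithms, divide by $s$, and let $s\to\infty$. This gives
\begin{equation}\label{ft}
\log|f_t(z)|\le tV(z),\quad z\in\He.
\end{equation}

By (\ref{V}), (\ref{ft}), and symmetry, $|f_t(z/t)|\le e^{3|z|}$ in $\C$. So $f_t(z/t)$
has an entire limit $\phi$ along a sequence $t\to0$. We have $\phi'(0)\ge1$, and
$|\phi(z)|\le\exp(a(V)|\Im z|)$ by (\ref{herglotz}) and (\ref{ft}). Bernstein's
inequality for entire functions gives $a(V)\ge1$. Now $V(z)-\Im z$ is nonnegative by
(\ref{herglotz}) and vanishes at $i$ by (\ref{V}). Hence $V(z)=\Im z$.

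Thus $f_1$ is a real entire function with $|f_1(z)|\le e^{|\Im z|}$ and $f_1'(0)=1$. This
is the case of equality in Bernstein's inequality (see \cite[Chapter 11]{boa}), and so
$f_1(z)=\sin z$. \eop

\noindent{\bf Proof of Theorem \ref{th1}}. We first show that
\begin{equation}\label{Dh}
\lim_{n\to\infty}D_n/n=h.
\end{equation}
Since $E\subset T_n^{-1}([-1,1])$, we have $G_{T_n}\le ng$ in $\He$. If $h<\infty$, then
by (\ref{G}),
$$
D_n=\lim_{y\to0^+}\frac{\Im T_n(iy)}y\le\lim_{y\to0^+}\frac{\sinh(ng(iy))}y=nh.
$$

It remains to prove that $h\le\la:=\liminf D_n/n$, and we may assume that $\la<\infty$.
Fix $m$. The polynomials $\chi_{\lfloor n/m\rfloor}\circ T_m\in\PP_n$, with $\chi_l$ from
(\ref{cheb}) for $v=T_m(0)$, show that
$$
\frac{D_m}{m\sqrt{1-T_m(0)^2}}\le\la.
$$
In particular $|T_m(0)|<1$, and (\ref{slope}) gives $|T_m(iy)|\le e^{\la my}$ for $y>0$.

Let $P_m\in\PP_m$ be Fekete polynomials of $E$, normalized by $\|P_m\|=1$. Then
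$m^{-1}\log|P_m(iy)|\to g(iy)$ (see \cite[Section 5.5]{ran}). This includes the polar
case, where the monic Fekete polynomials have modulus at least $y^m$ at $iy$ and the
$m$-th roots of their norms tend to $0$. By (\ref{dom}),
$$
|P_m(iy)|\le C\Delta(iD_my)^2e^{\la my}.
$$
Let $m\to\infty$ along a sequence on which $D_m=O(m)$. We get $g(iy)\le\la y$, and
(\ref{Dh}) follows.

If $h<\infty$, then $D_{2n}/D_n\to2$ by (\ref{Dh}), and Theorem \ref{th3} gives
$n^\al\cE_n\to\sigma_\al h^{-\al}$. If $h=\infty$, then $n^\al\cE_n\to0$ by (\ref{Dh}),
(\ref{upper}), and the monotonicity of $\cE_n$. \eop

\section{Proof of Theorem \ref{th4}}

Here the constants may depend on $E$ and $x_0$. By (\ref{disk}), $ng(z)\le3$ for
$|z|\le\rho_n$. Since $|T_n|\le e^{ng}$, Cauchy's inequality gives $D_n\rho_n\le e^3$.

By (\ref{Dh}), $D_n\ge1$ for large $n$. Lemma \ref{lemup} with $\la=1/2$ and $y=1/D_n$,
combined with (\ref{exp}), gives $ng(i/D_n)\le C$. If $\rho_n\le1/D_n$, then by
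(\ref{holder}) and (\ref{disk}),
$$
1=ng(i\rho_n)\le C(D_n\rho_n)^\ga\,ng(i/D_n)\le C(D_n\rho_n)^\ga.
$$
Therefore
\begin{equation}\label{Drho}
\rho_n\asymp1/D_n.
\end{equation}
In the same way $1/2=ng(i\rho_{2n})\le C(\rho_{2n}/\rho_n)^\ga$, so that
$D_{2n}=O(D_n)$. Under the two-sided hypothesis in (i), choose $a$ and $b$ in the
definition of $D_n^*$ with $|a|,b\in[c/D_n,1/D_n]$. Then (\ref{lip}) shows that
$D_n^*\asymp D_n$. Part (i) now follows from Theorem \ref{th2}.

To prove (ii), consider $V_n(z):=ng(\rho_nz)$. These functions are positive and harmonic
in $\He$, and $V_n(i)=1$. By (\ref{holder}) and (\ref{disk}), on every bounded set
$$
V_n(z)\le C\dist(z,E/\rho_n)^\ga.
$$
By hypothesis, $\dist(z,E/\rho_n)\to\Im z$ for $z\in\He$. Every limit function of $V_n$
therefore vanishes continuously on $\R$ and equals $1$ at $i$. Hence $V_n(z)\to\Im z$.
Since $V_n(iy)$ increases with $y$ and $V_n(i\rho_{2n}/\rho_n)=1/2$, we also get
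$\rho_{2n}/\rho_n\to1/2$.

Let $W$ be a limit function of $G_{T_n}(\rho_nz)$ in $\He$. From $G_{T_n}\le ng$ we have
$W(z)\le\Im z$. On the other hand, Lemma \ref{lemup}, (\ref{dom}), and (\ref{Drho}) give
$$
c(E,\la)\,e^{(1-\la)y}\le Cy^2e^{W(iy)},\quad y\ge1,\ 0<\la<1.
$$
So $a(W)\ge1$, and $W(z)=\Im z$ by (\ref{herglotz}). Lemma \ref{lemlimit} with
$r_n=\rho_n$ completes the proof. \eop

\section{Examples}

{\bf Example 1.} If $h=\infty$, no information on $g$ can improve the estimate
$\cE_n=o(n^{-\al})$. Let $E_0\ni0$ be compact, and let $0<\ve_n\to0$. By (\ref{sigma}),
there are $\de_n\to0$ with
$$
\cE_n(|x|^\al,[-\de_n,\de_n])\ge\ve_nn^{-\al}.
$$
For each $n$, add to $E_0$ a set of $n+2$ alternation points of this approximation
problem. The resulting set $E$ is compact, and $\cE_n(|x|^\al,E)\ge\ve_nn^{-\al}$ for all
$n$. Since $E\setminus E_0$ is countable, the Green function is unchanged.

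\noindent{\bf Example 2.} Let $E=\{0\}\cup[1,2]$, $\al\notin\N$, and $\tau:=3+2\sqrt2$.
Writing $p=p(0)+xq$ and using Chebyshev polynomials for $[1,2]$, we see that
$D_n^{1/n}\to\tau$. Also
$$
\cE_n(x^\al,[1,2])\le\cE_n(|x|^\al,E)\le2\cE_{n-1}(x^{\al-1},[1,2]).
$$
By Bernstein's theorem on the approximation of analytic functions,
$\limsup\cE_n^{1/n}=1/\tau$. So $\cE_n\asymp D_n^{-\al}$ is false for this set.

\noindent{\bf Example 3.} Remove from $[-1,1]$ the intervals
$((1-\ve_j)2^{-j},2^{-j})$, $j\in\N$, where $\ve_j:=(j+9)^{-1/2}$. The remaining set
satisfies the hypotheses of Theorem \ref{th4}(ii) at $0$. If $(a,b)$ is one of the gaps,
the polynomial $f(x):=1+(x-a)(b-x)/2$ has $\|f\|\le1$, so that $2g\ge G\circ f$ on
$(a,b)$. By the Poisson formula,
$$
h\ge\frac1\pi\int_{-1}^1\frac{g(x)}{x^2}\,dx\ge c\sum_j\ve_j^2=\infty.
$$
Thus $n^\al\cE_n\to0$, while $\rho_n^{-\al}\cE_n\to\sigma_\al$.

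\end{document}
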